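\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Iterates of random monotone maps]{A short proof of power-law convergence for iterates of random monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khanin and Li proved that rescaled compositions of i.i.d.\ random monotone maps of the line approach the time-$1$ map of the coalescing Brownian motions at a power-law rate. We give a short proof of their theorem by Lindeberg's replacement method and an induction on the number of particles. It uses neither strong approximation nor a comparison of collision times. It also shows that their coalescence assumption can be dropped, and that mixing can be replaced by any power-law decay of covariances.
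\end{abstract}

\maketitle

\section{Introduction}

Arratia \cite{Arr} constructed a system of Brownian particles, one starting from each point of the line, which move independently until they meet and together afterwards. The position at time $t>0$, as a function of the starting point, is a random non-decreasing step function $\Phi_{t,0}$. Composing two independent copies of $\Phi_{1,0}$ and shrinking space by $\sqrt2$ gives back the law of $\Phi_{1,0}$. This law is therefore a fixed point of a renormalization transformation, and one may ask which other random monotone maps are attracted to it, and how fast.

Weak convergence to the coalescing Brownian motions was proved by Piterbarg \cite{Pit} for isotropic flows, and by Norris and Turner \cite{NT} for compositions of small localized disturbances of the circle. Dorogovtsev and Fomichov \cite{DF} obtained a Wasserstein bound for Harris flows whose covariance has small compact support. For a composition $\Psi_{n,0}$ of $n$ i.i.d.\ monotone maps, Khanin and Li \cite{KL} established a rate $n^{-K}$. Along $n=2^j$ their result says that the fixed point is exponentially stable.

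The proof in \cite{KL} couples independent random walks with Brownian motions by the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}. Its main work is to carry this coupling through the collisions. This takes a ranking of the particles, estimates on coalescence times, and a proof that successive collisions are well separated. Zong \cite{Zong} recently adapted the same scheme to localized disturbance flows and Hastings--Levitov aggregation.

We give a proof in which none of these steps appears. A random monotone map $F$ with $\E F(x)=x$ satisfies
\[
\E|F(x)-F(y)|=|x-y|.
\]
So moving one particle by $r$ changes the law of the final configuration by at most $r$ in Wasserstein distance, whatever collisions follow. We follow $m$ particles. If two of them are within distance $r$, we merge them; this costs $2r$ and happens at most $m-1$ times. Otherwise their next steps are almost uncorrelated, and Taylor's formula lets us replace these steps by Brownian ones.

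The ingredients are known. The replacement method is Lindeberg's \cite{Lin}, in the operator form of Trotter \cite{Tro}. The identity above is a form of the observation of Crandall and Tartar \cite{CT} that maps preserving order and integrals are non-expansive in $L^1$; the martingale property of gaps, which lies behind it here, is a standard tool for coalescing flows. Gluing nearby particles is the main device of \cite{DF}, where the two glued systems have exactly the same law. The reduction to a finite grid follows \cite{KL}. Our contribution is to combine these ideas in the induction of Section~\ref{sec:induction}.

Section~\ref{sec:setting} states the assumptions and the theorem. Section~\ref{sec:cbm} lists the properties of the coalescing Brownian motions that we need. The theorem is proved in Section~\ref{sec:proof}, using two elementary Gaussian estimates from Section~\ref{sec:appendix}.

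\medskip

\textbf{Notations:} for $\xx\in\R^m$ and $F:\R\to\R$ we put $F(\xx)=(F(x_1),\dots,F(x_m))$ and $\gap(\xx)=\min_{i\ne j}|x_i-x_j|$, with $\gap(\xx)=\infty$ if $m=1$. For $p\in\{1,\infty\}$, $\Lip_p=\Lip_p(\R^m)$ is the set of functions with $|f(\xx)-f(\yy)|\le\|\xx-\yy\|_p$. Note that $\Lip_\infty\subset\Lip_1$. The letter $\ZZ$ denotes a standard Gaussian vector in $\R^m$. Constants $C,C_0$ depend only on $M$ in \eqref{eq:hyp} below, and $C$ may change between occurrences.

\section{Assumptions and the main result}
\label{sec:setting}

Let $\Psi_{i+1,i}$, $i\ge0$, be i.i.d.\ random non-decreasing maps of $\R$, jointly measurable in the point and the randomness. Put
\[
\psi(x)=\Psi_{1,0}(x)-x,\qquad
\Psi_{n,0}=\Psi_{n,n-1}\circ\dots\circ\Psi_{1,0},\qquad
\tilde\Psi_n(x)=n^{-1/2}\Psi_{n,0}(n^{1/2}x).
\]
In \cite{KL} the maps are piecewise constant, $\psi$ is stationary and ergodic, and the following conditions are imposed.
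\begin{description}
\item[(A1)] For each $A>0$ there is an $l$ with $\Pp\big(\Psi_{l,0}(0)=\Psi_{l,0}(A)\big)>0$.
\item[(A2)] $\E\psi(0)=0$ and $\E\psi(0)^2=1$.
\item[(A3)] $\E|\psi(0)|^\alpha<\infty$ for some $\alpha>3$.
\item[(A4)] There are $b>0$ and $\beta>1$ such that $|\Pp(V\mid U)-\Pp(V)|\le bs^{-\beta}$ for all $s>0$, all $U\in\sigma(\psi(x),x\le0)$ of positive probability, and all $V\in\sigma(\psi(x),x\ge s)$.
\end{description}
We need less. We assume only that, for some $M<\infty$ and $\theta\in(0,1]$ and all $x\ne y$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
\E\psi(x)=0,\qquad \E\psi(x)^2=1,\qquad \E|\psi(x)|^3\le M,\\
|\E\psi(x)\psi(y)|\le M|x-y|^{-\theta}.
\end{gathered}
\end{equation}
For stationary $\psi$, conditions (A2)--(A4) imply \eqref{eq:hyp} with $\theta=\min(1,\beta/2)>1/2$. Indeed, Ibragimov's inequality \cite[Lemma~1.1]{Ibr} states that if $|\Pp(V\mid U)-\Pp(V)|\le\phi$ for all non-null $U\in\sigma(X)$ and all $V\in\sigma(Y)$, then $|\mathrm{Cov}(X,Y)|\le2\phi^{1/2}\|X\|_{L^2}\|Y\|_{L^2}$. Here we may take $\phi=\min(1,b|x-y|^{-\beta})$.

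We use the distance of \cite{KL}. For non-decreasing $F,G:\R\to\R$, let
\begin{gather*}
\tilde d(F,G)=\inf\{\eps>0:\ F(x-\eps)-\eps\le G(x)\le F(x+\eps)+\eps\ \text{ for all }x\},\\
d(F,G)=\sum_{B=1}^\infty2^{-B}\min\big(1,\tilde d(\chi_B\circ F,\chi_B\circ G)\big),
\end{gather*}
where $\chi_B(x)=\max(-B,\min(x,B))$. This distance is at most $1$ and depends only on the values of $F$ and $G$ on $\Q$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Then the maps $\tilde\Psi_n$ and $\Phi_{1,0}$ can be realized on one probability space so that
\[
\E\,d(\tilde\Psi_n,\Phi_{1,0})\le Cn^{-\theta/16}\ln n,\qquad n\ge2.
\]
In particular, under the assumptions of \cite{KL} there is a constant $K_1$ such that $\E\,d(\tilde\Psi_n,\Phi_{1,0})\le K_1n^{-K_2}$ for all $n\ge1$, with $K_2=1/32$.
\end{theorem}

The last assertion is the main theorem of \cite{KL}, where $K_2>0$ is left unspecified. It follows from the first because $\theta>1/2$. We have not optimized the exponent: for large $\alpha$ and $\beta$, the proof in \cite{KL} yields a larger one, approaching $1/10$. On the other hand, the coupling lemma in the arXiv version of \cite{KL} requires a parameter $\gamma<1/2$ with $\gamma\beta>1$, hence $\beta>2$, whereas our argument works for every $\beta>0$.

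\section{Coalescing Brownian motion}
\label{sec:cbm}

We use only the following basic properties of Arratia's system \cite{Arr}.
\begin{description}
\item[(B1)] The map $x\mapsto\Phi_{t,0}(x)$ is non-decreasing, and $t\mapsto\Phi_{t,0}(x)$ is a standard Brownian motion started at $x$.
\item[(B2)] The processes $t\mapsto\Phi_{t,0}(\xx)$, $\xx\in\R^m$, form a time-homogeneous Markov family.
\item[(B3)] For each $\xx\in\R^m$, this process can be coupled with a standard $m$-dimensional Brownian motion $\WW$ so that $\Phi_{t,0}(\xx)=\xx+\WW_t$ until two coordinates of $\xx+\WW$ first agree.
\item[(B4)] The vectors $n^{-1/2}\Phi_{n,0}(n^{1/2}\xx)$ and $\Phi_{1,0}(\xx)$ have the same law.
\end{description}
For Lipschitz $f:\R^m\to\R$ define
\[
Q_tf(\xx)=\E f(\Phi_{t,0}(\xx)),\qquad H_tf(\xx)=\E f(\xx+\sqrt t\,\ZZ).
\]
Thus $H_t$ is the heat semigroup, and $Q_sQ_t=Q_{s+t}$ by (B2).

\section{Proof of the main theorem}
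\label{sec:proof}

The theorem rests on the following estimate for finitely many particles. In it $\ell$ is a free smoothing parameter.

\begin{lemma}\label{lem:key}
For all integers $n,m\ge1$, real $\ell\ge3$, $f\in\Lip_\infty(\R^m)$ and $\xx\in\R^m$,
\[
\big|\E f(\Psi_{n,0}(\xx))-\E f(\Phi_{n,0}(\xx))\big|
\le C\big(m\sqrt\ell\,\ln\ell+nm^3\ell^{-(1+\theta)/2}\big).
\]
\end{lemma}

\begin{proof}[Derivation of Theorem~\ref{thm:main} from Lemma~\ref{lem:key}]
Since $d\le1$, we may assume $n\ge5$. Put
\[
m=\lceil n^{\theta/16}\rceil\ge2,\qquad \ell=n^{1-\theta/4}\ge3,\qquad L=\lceil\log_2n\rceil.
\]
Let $-L=y_1<\dots<y_m=L$ be equally spaced, with mesh $h=2L/(m-1)\le Cn^{-\theta/16}\ln n$. For $f\in\Lip_\infty$, apply Lemma~\ref{lem:key} to the function $\sqrt n\,f(\cdot/\sqrt n)$ at the point $\sqrt n\,\yy$. We have $\sqrt{\ell/n}=n^{-\theta/8}$ and $\sqrt n\,\ell^{-(1+\theta)/2}\le n^{-\theta/2}(n/\ell)=n^{-\theta/4}$, so (B4) gives
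\[
\big|\E f(\tilde\Psi_n(\yy))-\E f(\Phi_{1,0}(\yy))\big|
\le C\big(mn^{-\theta/8}\ln n+m^3n^{-\theta/4}\big)\le Cn^{-\theta/16}\ln n.
\]
By Kantorovich--Rubinstein duality \cite[Theorem~4.1 and Remark~6.5]{Vil}, the supremum of the left side over $f\in\Lip_\infty$ is the minimum, over couplings of the two integrable vectors, of their expected $\|\cdot\|_\infty$-distance. So there is a coupling in which
\[
\Delta=\|\tilde\Psi_n(\yy)-\Phi_{1,0}(\yy)\|_\infty
\quad\text{satisfies}\quad \E\Delta\le Cn^{-\theta/16}\ln n.
\]
Extend it to the maps, viewed as random elements of $\R^{\Q}$, by sampling each map conditionally on its values at the rational points $y_i$. Sampling each $\tilde\Psi_n$ conditionally on a single copy of $\Phi_{1,0}$ then puts all $n$ on one space.

Write $F=\chi_B\circ\tilde\Psi_n$ and $G=\chi_B\circ\Phi_{1,0}$, and suppose first that $\Phi_{1,0}(-L)\le-B$ and $\Phi_{1,0}(L)\ge B$. We claim that $G(x)\le F(x+h)+\Delta$ for all $x$. If $x\le-L$, this holds because $G(x)=-B$. Otherwise let $y_i$ be the first grid point in $[x,\infty)$, or $y_i=L$ if there is none. As $G$ is constant on $[L,\infty)$, in both cases
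\[
G(x)\le G(y_i)\le F(y_i)+\Delta\le F(x+h)+\Delta.
\]
Symmetrically $G(x)\ge F(x-h)-\Delta$, so $\tilde d(F,G)\le h+\Delta$. Every other $B$ exceeds $\Phi_{1,0}(L)$ or $-\Phi_{1,0}(-L)$, and $\sum_{B>a}2^{-B}\le2^{1-a}$. Therefore
\[
d(\tilde\Psi_n,\Phi_{1,0})\le h+\Delta+2^{1-\Phi_{1,0}(L)}+2^{1+\Phi_{1,0}(-L)}.
\]
By (B1), each of the last two terms has expectation at most $C2^{-L}\le C/n$. Taking expectations proves the theorem.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. Fix $\ell\ge3$ and put
\[
r=\sqrt\ell\,\ln\ell,\qquad Tf(\xx)=\E f(\Psi_{1,0}(\xx)).
\]
By independence, $T^kf(\xx)=\E f(\Psi_{k,0}(\xx))$.

\subsection{Lipschitz functions}

\begin{lemma}\label{lem:lip}
The operators $T$ and $Q_t$ map $\Lip_1$ into itself.
\end{lemma}

\begin{proof}
Let $F$ be $\Psi_{1,0}$ or $\Phi_{t,0}$. It is non-decreasing and $\E F(x)=x$. So for $x\ge y$,
\[
\E|F(x)-F(y)|=\E F(x)-\E F(y)=x-y.
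\]
Summing over coordinates gives $\E\|F(\xx)-F(\yy)\|_1=\|\xx-\yy\|_1$, and the claim follows.
\end{proof}

\subsection{One step of separated particles}

\begin{lemma}\label{lem:step}
If $g\in\Lip_1(\R^m)$ and $\gap(\xx)\ge r$, then
\[
|TQ_\ell g(\xx)-Q_{\ell+1}g(\xx)|\le\eps_m:=C_0m^3\ell^{-(1+\theta)/2}.
\]
\end{lemma}

\begin{proof}
Put $\bxi=\psi(\xx)$ and $u=H_\ell g$. The difference to be estimated is
\begin{equation}\label{eq:split}
\big[\E u(\xx+\bxi)-\E u(\xx+\ZZ)\big]
+\E\big[(Q_\ell g-H_\ell g)(\xx+\bxi)\big]
+(H_{\ell+1}g-Q_{\ell+1}g)(\xx).
\end{equation}

For the first term, expand $u(\xx+\vv)$ to second order in $\vv$. By Lemma~\ref{lem:heat}, the second derivatives are at most $\ell^{-1/2}$ in absolute value, and the remainder is at most $\|\vv\|_1^3/\ell$. The coordinates of $\bxi$ and of $\ZZ$ all have mean $0$ and variance $1$, so only the off-diagonal terms and the remainders survive. By \eqref{eq:hyp}, the first term is at most
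\[
\ell^{-1/2}\sum_{i<j}|\E\xi_i\xi_j|+\ell^{-1}\big(\E\|\bxi\|_1^3+\E\|\ZZ\|_1^3\big)
\le Cm^2\ell^{-1/2}r^{-\theta}+Cm^3\ell^{-1}
\]
in absolute value.

For the second term, note that $\gap(\xx+\bxi)\ge r/2$ unless $\|\bxi\|_\infty>r/4$. By Markov's inequality, the latter has probability at most $64Mmr^{-3}$. So by Lemma~\ref{lem:collision}, the last two terms of \eqref{eq:split} have absolute values at most
\[
2m^{3/2}\sqrt\ell\,\big(e^{-r^2/(32\ell)}+64Mmr^{-3}\big)
\qquad\text{and}\qquad
2m^{3/2}\sqrt{2\ell}\;e^{-r^2/(16\ell)}.
\]
Both are at most $Cm^3\ell^{-1}$, because $r\ge\sqrt\ell$ and $e^{-r^2/(32\ell)}=e^{-(\ln\ell)^2/32}\le C\ell^{-3/2}$. Finally, $\ell^{-1/2}r^{-\theta}$ and $\ell^{-1}$ are both at most $\ell^{-(1+\theta)/2}$.
\end{proof}

\subsection{Merging close particles}
\label{sec:induction}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $D_k=T^kQ_\ell-Q_{k+\ell}$. We show by induction on $k+m$ that
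\begin{equation}\label{eq:induction}
|D_kf(\xx)|\le2(m-1)r+k\eps_m
\qquad\text{for all }f\in\Lip_\infty(\R^m),\ \xx\in\R^m.
\end{equation}
Since $D_0=0$, let $k\ge1$.

\smallskip
\emph{Case 1: $\gap(\xx)\ge r$.} This includes $m=1$. By the semigroup property,
\[
D_kf=TD_{k-1}f+(TQ_\ell-Q_{\ell+1})\,Q_{k-1}f.
\]
The first term is bounded by $\sup|D_{k-1}f|\le2(m-1)r+(k-1)\eps_m$. Lemma~\ref{lem:lip} gives $Q_{k-1}f\in\Lip_1$, so by Lemma~\ref{lem:step} the second term at $\xx$ is bounded by $\eps_m$. This gives \eqref{eq:induction}.

\smallskip
\emph{Case 2: $\gap(\xx)<r$.} After relabelling the coordinates, $|x_m-x_{m-1}|<r$. Let $\xx'=(x_1,\dots,x_{m-1})$, and let $\iota:\R^{m-1}\to\R^m$ repeat the last coordinate. Then $\|\xx-\iota\xx'\|_1<r$ and $f\circ\iota\in\Lip_\infty(\R^{m-1})$. Any map of the line, applied coordinatewise, commutes with $\iota$. Hence $(D_kf)\circ\iota=D_k(f\circ\iota)$. By Lemma~\ref{lem:lip}, $D_kf$ is a difference of two functions in $\Lip_1$. Therefore
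\[
|D_kf(\xx)|\le2r+|D_k(f\circ\iota)(\xx')|\le2r+2(m-2)r+k\eps_{m-1},
\]
which again gives \eqref{eq:induction}.

\smallskip
To remove the smoothing, note that $\sup|Q_\ell f-f|\le m\sqrt\ell$ by (B1), and that
\[
T^nf-Q_nf=D_nf+(Q_n-T^n)(Q_\ell f-f).
\]
Thus $|T^nf-Q_nf|\le2mr+n\eps_m+2m\sqrt\ell$, which is the required bound.
\end{proof}

\section{Appendix}
\label{sec:appendix}

The first estimate says that distant Brownian particles are unlikely to meet.

\begin{lemma}\label{lem:collision}
For $g\in\Lip_1(\R^m)$, $t>0$ and $\yy\in\R^m$,
\[
|Q_tg(\yy)-H_tg(\yy)|\le2m^{3/2}\sqrt t\;e^{-\gap(\yy)^2/(8t)}.
\]
\end{lemma}

\begin{proof}
Use the coupling (B3), and let $A$ be the event that two coordinates of $\yy+\WW$ agree at some time in $[0,t]$. On $A$, one of the $m-1$ neighboring pairs meets. The reflection principle gives $\Pp(A)\le me^{-\gap(\yy)^2/(4t)}$. The vector $\Phi_{t,0}(\yy)-\yy-\WW_t$ vanishes outside $A$, and each of its coordinates has $L^2$ norm at most $2\sqrt t$. By the Cauchy--Schwarz inequality, its expected $\|\cdot\|_1$-norm is at most $2m\sqrt t\,\Pp(A)^{1/2}$.
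\end{proof}

The second is the usual smoothing property of the heat semigroup.

\begin{lemma}\label{lem:heat}
If $g\in\Lip_1(\R^m)$, then $u=H_\ell g$ is smooth, and $|\partial_i\partial_ju|\le\ell^{-1/2}$ and $|\partial_i\partial_j\partial_ku|\le2\ell^{-1}$ for all $i,j,k$.
\end{lemma}

\begin{proof}
We have $|\partial_ig|\le1$ almost everywhere and $\partial_iu=H_\ell\partial_ig$. Differentiating the Gaussian kernel gives
\begin{align*}
\partial_i\partial_ju(\yy)&=\ell^{-1/2}\,\E\big[\partial_ig(\yy+\sqrt\ell\,\ZZ)\,Z_j\big],\\
\partial_i\partial_j\partial_ku(\yy)&=\ell^{-1}\,\E\big[\partial_ig(\yy+\sqrt\ell\,\ZZ)\,(Z_jZ_k-\delta_{jk})\big].
\end{align*}
It remains to use $\E|Z_j|\le1$ and $\E|Z_jZ_k|\le1$.
\end{proof}

\end{document}
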